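# A short proof of Ringel's theorem on the representation dimension of tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel proved that a tensor product of $n$ representation-infinite path algebras of bipartite quivers has representation dimension $n+2$. We give a short proof over an arbitrary field. For the lower bound, Oppermann's lattice theorem is replaced by a lemma on pencils of matrices. For the upper bound, the analysis of coefficient quivers is replaced by one application of the Künneth formula.

## 1. Introduction

Let $k$ be a field and write $\otimes=\otimes_k$. Algebras and modules are finite-dimensional. A module $M$ is a *generator-cogenerator* if every indecomposable projective or injective module is a direct summand of $M$. Auslander's *representation dimension* $\operatorname{repdim}\Lambda$ is the least value of $\operatorname{gldim}\operatorname{End}_\Lambda(M)$ over all generator-cogenerators $M$. A quiver is *bipartite* if each vertex is a sink or a source.

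**Theorem** (Ringel [R2, 7.4(a), 9.1, 9.4]). *Let $Q_1,\dots,Q_n$ be finite quivers without oriented cycles, where $n\ge1$, and let $\Lambda=kQ_1\otimes\cdots\otimes kQ_n$.*

*(a) If every $kQ_i$ is representation-infinite, then $\operatorname{repdim}\Lambda\ge n+2$.*

*(b) If every $Q_i$ is bipartite, then $\operatorname{repdim}\Lambda\le n+2$.*

*If both hypotheses hold, then $\operatorname{repdim}\Lambda=n+2$.*

The field may be finite, and the quivers may be disconnected or have multiple arrows.

### Previous work

The case $n=1$ is due to Auslander [A]. Xi [X] proved that representation dimension is subadditive under tensor products over a perfect field, which gives the upper bound $3n$. Rouquier [Rq] found the first algebras of representation dimension greater than three. Oppermann proved a general lower bound in terms of lattices over polynomial rings [O1, Corollary 3.8], and treated the tensor square of the Kronecker algebra [O2]. Herschend, Iyama and Oppermann [HIO] later proved the lower bound $n+2$ for $n$-representation tame algebras, and the lower bound $4$ for all $2$-representation infinite algebras.

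Ringel's proof is the only proof of the full theorem that I know. For (a), he takes tensor products of one-parameter families of modules and applies Oppermann's theorem. For (b), he proves a bound for "nicely tiered" algebras satisfying two conditions (P1) and (P2), using strongly quasi-hereditary algebras [R1]. He then verifies the two conditions with path bases and coefficient quivers.

### What is new

Our contribution is a simpler proof of each inequality.

* **Lower bound.** Given $M$, we choose $X=X_1\otimes\cdots\otimes X_n$ with prescribed dimension vectors so that $\dim\operatorname{Hom}(M,X)$ is minimal. Linear algebra then shows that $\operatorname{Hom}(M,-)$ is exact on the self-extensions of $X$ coming from the factors. The bound follows directly. We use no lattices, density arguments, triangulated categories or families of indecomposable modules.
* **Upper bound.** We keep Ringel's generator-cogenerator. An Ext-vanishing shows that maps between truncated projectives extend to the projectives themselves. This replaces the verification of (P1) and (P2), and a short induction completes the proof.

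Testing $M$ against a general member of a family is an idea of Rouquier and Oppermann. The dimension count in §2 is that of Tits. The final induction in §3 follows the method of Iyama [I] and Ringel [R1], and is written out in full.

### Background

Besides elementary homological algebra, we use two textbook results.

**Gabriel's theorem** [G, BGP]. If the Tits form $q(d)=\sum_xd_x^2-\sum_{a:x\to y}d_xd_y$ of $Q$ is positive definite, then $kQ$ is representation-finite.

So if $kQ$ is representation-infinite, some nonzero integer vector $d$ has $q(d)\le0$. Replacing its entries by their absolute values does not increase $q$. We obtain a nonzero dimension vector $d$ with
$$\sum_x d_x^2\ \le\sum_{a:x\to y}d_xd_y. \tag{1}$$

**The Künneth formula** [CE, XI.3; ML, VIII.4]. For $kQ_i$-modules $X_i,Y_i$, the external product is an isomorphism of graded spaces
$$\bigotimes_i\operatorname{Ext}^*_{kQ_i}(X_i,Y_i)\ \cong\ \operatorname{Ext}^*_\Lambda\Big(\bigotimes_iX_i,\ \bigotimes_iY_i\Big).$$
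If $\varepsilon_i$ is a self-extension of $X_i$ for each $i$, then $[\varepsilon_1]\otimes\cdots\otimes[\varepsilon_n]$ corresponds, up to sign, to the Yoneda product of the $n$ sequences $X_1\otimes\cdots\otimes\varepsilon_i\otimes\cdots\otimes X_n$.

**Notation.** Given $M$, put $\Gamma=\operatorname{End}_\Lambda(M)$ and let $F=\operatorname{Hom}_\Lambda(M,-)$, a left exact functor to right $\Gamma$-modules. The indecomposable projective $\Gamma$-modules are the $FN$, where $N$ is an indecomposable summand of $M$. We write $S_N=FN/\operatorname{rad}FN$ for the corresponding simple modules.

## 2. The lower bound

**Lemma 1.** *Let $k$ be infinite, and let $\varphi,\psi:V\to W$ be linear maps of finite-dimensional spaces. If $\dim\ker\varphi\le\dim\ker(\varphi+t\psi)$ for all $t\in k$, then $\psi(\ker\varphi)\subseteq\operatorname{im}\varphi$.*

This is a familiar fact about matrices of maximal rank in a pencil.

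*Proof.* Suppose that $\varphi v=0$ and $\psi v\notin\operatorname{im}\varphi$. Let $\varphi u_1,\dots,\varphi u_r$ be a basis of $\operatorname{im}\varphi$. The vectors
$$(\varphi+t\psi)u_1,\ \dots,\ (\varphi+t\psi)u_r,\ \psi v$$
are independent for $t=0$. Their minors are polynomials in $t$, so they are also independent for some $t\ne0$. As $\psi v=(\varphi+t\psi)(v/t)$, the map $\varphi+t\psi$ has rank greater than $r$, a contradiction. ∎

**Proof of (a).** Let $M$ be any generator-cogenerator. For each $Q_i$, fix a nonzero dimension vector satisfying (1). We show that $\operatorname{gldim}\Gamma\ge n+2$.

We may assume that $k$ is infinite. Indeed, if $k$ is finite, extend scalars to its algebraic closure $\bar k$. Then $M\otimes\bar k$ is a generator-cogenerator with endomorphism algebra $\Gamma\otimes\bar k$. Since $k$ is perfect, the quotient of this algebra by its radical is $(\Gamma/\operatorname{rad}\Gamma)\otimes\bar k$. Extending scalars in a projective resolution of $\Gamma/\operatorname{rad}\Gamma$ therefore gives $\operatorname{gldim}(\Gamma\otimes\bar k)\le\operatorname{gldim}\Gamma$.

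Now choose representations $X_i$ of $Q_i$, with the fixed dimension vectors, such that
$$\dim\operatorname{Hom}_\Lambda(M,X)\ \text{ is minimal, where }X=X_1\otimes\cdots\otimes X_n.$$

*Step 1: each $X_i$ has a nonsplit self-extension.* Consider the linear map
$$\partial:\bigoplus_x\operatorname{End}_k(X_{i,x})\longrightarrow\bigoplus_{a:x\to y}\operatorname{Hom}_k(X_{i,x},X_{i,y}),\qquad (\partial g)_a=g_yX_{i,a}-X_{i,a}g_x.$$
It kills the identity, so by (1) it is not surjective. Choose $\xi_i$ outside its image. Let $E_i$ be the representation on the spaces $X_{i,x}\oplus X_{i,x}$ in which each arrow $a$ acts by
$$\begin{pmatrix}X_{i,a}&\xi_{i,a}\\0&X_{i,a}\end{pmatrix}.$$
The sequence $\varepsilon_i:0\to X_i\to E_i\to X_i\to0$ does not split, since a section $v\mapsto(gv,v)$ would give $\xi_i=\partial g$.

Put $\eta_i=X_1\otimes\cdots\otimes\varepsilon_i\otimes\cdots\otimes X_n$. This is a self-extension of $X$.

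*Step 2: each $F\eta_i$ is exact.* Fix $i$. For $t\in k$, let $X(t)$ be the $\Lambda$-module obtained from $X$ by replacing the maps $X_{i,a}$ with $X_{i,a}+t\xi_{i,a}$. This is again a tensor product of representations with the fixed dimension vectors.

The algebra $\Lambda$ is generated by the set $G$ of vertex idempotents and arrows of all its factors. Each $a\in G$ acts on $X(t)$ by an operator $\rho_a+t\sigma_a$. Here $\sigma_a=1\otimes\cdots\otimes\xi_{i,a}\otimes\cdots\otimes1$ if $a$ is an arrow of $Q_i$, and $\sigma_a=0$ otherwise. On the middle term of $\eta_i$, the element $a$ acts by $\left(\begin{smallmatrix}\rho_a&\sigma_a\\0&\rho_a\end{smallmatrix}\right)$.

Write $a_M$ for the action of $a$ on $M$. Define $\varphi,\psi:\operatorname{Hom}_k(M,X)\to\bigoplus_{a\in G}\operatorname{Hom}_k(M,X)$ by
$$\varphi(f)=(\rho_af-fa_M)_{a},\qquad\psi(f)=(\sigma_af)_{a}.$$
Then $\ker(\varphi+t\psi)=\operatorname{Hom}_\Lambda(M,X(t))$, so Lemma 1 applies by the choice of $X$. Hence, for each $f\in\operatorname{Hom}_\Lambda(M,X)$, there is a linear map $g$ with $\varphi(g)+\psi(f)=0$. Together with $\varphi(f)=0$, this says exactly that $\binom gf$ is a $\Lambda$-homomorphism from $M$ to the middle term of $\eta_i$. It lifts $f$, as required.

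*Step 3: conclusion.* Splice $\eta_1,\dots,\eta_n$ to form an $n$-fold extension $\eta$. By Step 1 and the Künneth formula, $[\eta]\ne0$ in $\operatorname{Ext}^n_\Lambda(X,X)$. By Step 2, $F\eta$ is exact.

Since $M$ is a generator, $F\Lambda$ is projective and there are natural isomorphisms
$$\operatorname{Hom}_\Gamma(F\Lambda,FY)\cong\operatorname{Hom}_\Lambda(\Lambda,Y)\cong Y.$$
Thus $\operatorname{Hom}_\Gamma(F\Lambda,-)$ is an exact functor to $\Lambda$-modules which takes $F\eta$ back to $\eta$. It follows that $[F\eta]\neq0$ in $\operatorname{Ext}^n_\Gamma(FX,FX)$.

Finally, an injective copresentation $0\to X\to I^0\to I^1$ gives an exact sequence
$$0\to FX\to FI^0\to FI^1\to Z\to0.$$
Since $M$ is a cogenerator, $FI^0$ and $FI^1$ are projective. Therefore
$$\operatorname{Ext}^{n+2}_\Gamma(Z,FX)\cong\operatorname{Ext}^n_\Gamma(FX,FX)\ne0.\qquad∎$$

## 3. The upper bound

Let all $Q_i$ be bipartite. We may assume that they have no isolated vertices. Indeed, splitting off the isolated vertices writes $\Lambda$ as a direct product of copies of $k$ and of tensor products of at most $n$ bipartite path algebras without isolated vertices. The representation dimension of a direct product is the maximum over its factors.

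### Levels

For a tuple of vertices $x=(x_1,\dots,x_n)$, let $S(x)$, $P(x)$ and $I(x)$ be the associated simple, indecomposable projective and indecomposable injective $\Lambda$-modules. Each is the tensor product of the corresponding $kQ_i$-modules.

The *level* $|x|$ is the number of $x_i$ that are sources. As a vector space, every module decomposes as $Y=\bigoplus_{b=0}^nY_b$, where $Y_b=\bigoplus_{|x|=b}e_xY$. Homomorphisms preserve levels, and arrows lower them by one. Hence $Y_{\le b}=\bigoplus_{c\le b}Y_c$ is a submodule. If $Y$ is generated in some level $c\ge b$, then $Y_{\le b}$ is generated in level $b$.

The following facts are clear for $n=1$ and pass to tensor products.

* $P(x)$ is generated in level $|x|$, where it is one-dimensional. In particular, a nonzero non-isomorphism $P(x)\to P(y)$ forces $|x|<|y|$.
* $I(x)$ is generated in level $n$, and $I(x)_{\le|x|}$ is its socle $S(x)$.

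**Lemma 2.** *The socle of $P(y)$ lies in level $0$. For $b\ge1$, every homomorphism $P(x)_{\le b}\to P(y)$ extends to $P(x)$.*

*Proof.* If $z_i$ is a source of $Q_i$, then $S(z_i)$ is simple and not projective. As $kQ_i$ is hereditary, $\operatorname{Hom}(S(z_i),kQ_i)=0$. The Künneth formula now gives
$$\operatorname{Ext}^j_\Lambda(S(z),\Lambda)=0\qquad\text{for }j<|z|.$$
Taking $j=0$ proves the first claim. The composition factors of $P(x)/P(x)_{\le b}$ have level at least $2$. So taking $j=1$ gives $\operatorname{Ext}^1(P(x)/P(x)_{\le b},P(y))=0$, which proves the second. ∎

### The generator-cogenerator

For $0\le b\le n$, let $\mathcal C_b$ consist of the following modules, to which we assign *heights*:

| module $N$ | condition | height $h(N)$ |
|---|---|---|
| $P(x)_{\le b}$ | $1\le b\le\lvert x\rvert$ | $\lvert x\rvert-b$ |
| $I(x)_{\le b}$ | $\lvert x\rvert\le b$ | $n+1+\lvert x\rvert-b$ |

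If an isomorphism class is listed more than once, keep any one of its entries. All heights lie between $0$ and $n+1$.

Each module in $\mathcal C_b$ is nonzero and generated in level $b$. Each is also indecomposable: $I(x)_{\le b}$ has simple socle, and $\operatorname{End}(P(x)_{\le b})$ is a quotient of $\operatorname{End}(P(x))=k$ by Lemma 2.

Let $M$ be the direct sum of all members of $\mathcal C_0,\dots,\mathcal C_n$. The members of $\mathcal C_0$ are the simple modules $S(x)=P(x)$ with $|x|=0$. Thus $P(x)\in\mathcal C_{|x|}$ and $I(x)\in\mathcal C_n$ for every $x$, and $M$ is a generator-cogenerator.

For $N\in\mathcal C_b$, the submodule $N_{\le b-1}$ is zero, a member of $\mathcal C_{b-1}$, or a direct sum of members of $\mathcal C_0$. Consequently
$$F(N_{\le b-1})\text{ is a projective }\Gamma\text{-module}. \tag{2}$$

**Lemma 3.** *If $f:N'\to N$ is a nonzero non-isomorphism between members of $\mathcal C_b$, then $h(N')<h(N)$.*

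*Proof.* Suppose that $N'=P(x)_{\le b}$. If $N=I(y)_{\le b}$, then $h(N')\le n-b<h(N)$. If $N=P(y)_{\le b}$, then Lemma 2 extends $f$ to a map $P(x)\to P(y)$. This map is again a nonzero non-isomorphism, so $|x|<|y|$.

Suppose that $N'=I(x)_{\le b}$. This module is injective among modules concentrated in levels at most $b$. If $f$ were a monomorphism, it would split and hence be an isomorphism. So $f$ kills the simple socle $N'_{\le|x|}$, and its image lies in levels greater than $|x|$. Therefore $N$ has a simple submodule of level greater than $|x|$. By Lemma 2, $N$ is not a submodule of any $P(y)$. Hence $N=I(y)_{\le b}$ with $|x|<|y|$. ∎

**Proof of (b).** We prove by induction on $h(N)$ that
$$\operatorname{pd}_\Gamma S_N\le h(N)+1.$$
Since all heights are at most $n+1$, this gives $\operatorname{gldim}\Gamma\le n+2$.

Let $N\in\mathcal C_b$. There is an exact sequence
$$0\to W\to FN/F(N_{\le b-1})\to S_N\to0,\qquad W=(\operatorname{rad}FN)/F(N_{\le b-1}).$$
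By (2), its middle term has projective dimension at most $1$.

Let $S_{N'}$ be a composition factor of $W$, with $N'\in\mathcal C_c$. This means that some non-isomorphism $f:N'\to N$ has image not contained in $N_{\le b-1}$. Then $N'_b\ne0$, so $b\le c$. Since $N'$ is generated in level $c$ and $f\neq0$, we also have $N_c\ne0$, so $c\le b$. Thus $c=b$, and Lemma 3 gives $h(N')<h(N)$.

It follows that $W=0$ when $h(N)=0$. In general, the induction hypothesis gives $\operatorname{pd}W\le h(N)$. The exact sequence now yields $\operatorname{pd}S_N\le h(N)+1$. ∎

This completes the proof of the theorem.

## Appendix. Torsionless-finite algebras

The first part of [R2] proves a separate result, which we include for completeness. The ideas here are those of [A], [AB] and [R2]. The only change is that a direct finiteness argument replaces the construction of a duality of stable categories in [R2, §1].

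A module is *torsionless* if it embeds in a projective module, and *divisible* if it is a quotient of an injective module.

**Proposition** ([R2, 4.1]). *Let $\Lambda$ be an artin algebra with only finitely many indecomposable torsionless modules, up to isomorphism. Then it has only finitely many indecomposable divisible modules. The direct sum $M$ of all these torsionless and divisible modules satisfies $\operatorname{gldim}\operatorname{End}(M)\le3$. In particular, $\operatorname{repdim}\Lambda\le3$.*

*Proof.* Write $(-)^*=\operatorname{Hom}(-,\Lambda)$. Let $V$ be a torsionless right module. Choose epimorphisms $p:P\to V$ and $q:P'\to V^*$ with $P,P'$ projective, and put $f=p^*q:P'\to P^*$. The cokernel of $f$ embeds in $(\ker p)^*$, so it is torsionless. The map $f^*$ is the composite $P\twoheadrightarrow V\hookrightarrow V^{**}\hookrightarrow P'^*$, so $\operatorname{im}f^*\cong V$.

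As a projective presentation, $f$ is a direct sum of an isomorphism, a map $P''\to0$, and minimal presentations $f_j$ of indecomposable torsionless modules. Hence $V$ is a direct sum of a projective module and of modules $\operatorname{im}f_j^*$ drawn from a finite list. So there are only finitely many indecomposable torsionless right modules. By duality, there are only finitely many indecomposable divisible left modules.

Now let $X$ be any module and let $T$ be its largest divisible submodule. By finiteness, there is a map $u:L\to X$, with $L$ torsionless, through which every map from a torsionless module to $X$ factors. Every map $M\to X$ then factors through $T\oplus L\to X$. The kernel of this map is isomorphic to $u^{-1}(T)\subseteq L$, so it is torsionless. Thus $\operatorname{pd}_\Gamma FX\le1$. Since $F$ is left exact, every $\Gamma$-module has a second syzygy of the form $FX$. Hence $\operatorname{gldim}\Gamma\le3$. ∎
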